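\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\subtile}[1]{\mathord{\tikz[baseline=0.2em,x=1em,y=1em]{\draw[gray!60](0,0)rectangle(1,1);\draw[thick] #1;}}}
\newcommand{\sJ}{\subtile{(0,.5)--(.5,.5)--(.5,1)}}
\newcommand{\sF}{\subtile{(.5,0)--(.5,.5)--(1,.5)}}
\newcommand{\sL}{\subtile{(1,.5)--(.5,.5)--(.5,1)}}
\newcommand{\sG}{\subtile{(.5,0)--(.5,.5)--(0,.5)}}
\newcommand{\sH}{\subtile{(0,.5)--(1,.5)}}
\newcommand{\sI}{\subtile{(.5,0)--(.5,1)}}
\newcommand{\sX}{\subtile{(0,.5)--(1,.5) (.5,0)--(.5,1)}}
\newcommand{\sO}{\subtile{(0,0)}}
\newcommand{\lane}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HPD}{\operatorname{HPD}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
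\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\title{Hybrid Pipe Dreams for Non-symmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the hybrid pipe dream model of Xiao, Xiong and Zhang from key polynomials to non-symmetric Macdonald polynomials, for all $q$ and $t$, every basement and every choice of row types. The weights are explicit products, positive for $0<q,t<1$. The model has some layers in addition to the $n$ rows. We show that when both row types occur, no weights on the original grid, planar or cylindrical, can replace these layers.
\end{abstract}

\maketitle

\section{Introduction}

The non-symmetric Macdonald polynomials $E_\alpha=E_\alpha(x;q,t)$, indexed by $\alpha\in\ZZ_{\ge0}^n$, were introduced by Opdam \cite{Op95}, Macdonald \cite{Mac96} and Cherednik \cite{Ch95}. We use the conventions of \cite{HHL08}, in which the coefficient of $x^\alpha$ in $E_\alpha$ is $1$. They can be computed with the Demazure--Lusztig operators
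$$T_if=tf-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\bigl(f-f|_{x_i\leftrightarrow x_{i+1}}\bigr),\qquad 1\le i<n.$$
For a composition $\mu$, let $s_i\mu$ be $\mu$ with its entries $\mu_i$ and $\mu_{i+1}$ exchanged, and put
$$\Phi\mu=(\mu_n+1,\mu_1,\ldots,\mu_{n-1}),\qquad h_i(\mu)=\#\{j:\mu_j<\mu_i\}+\#\{j<i:\mu_j=\mu_i\}.$$
Then $E_{(0,\ldots,0)}=1$, and
\begin{align}
E_{\Phi\mu}&=t^{-h_n(\mu)}\,x_1T_1\cdots T_{n-1}E_\mu,\label{eq:KS1}\\
E_{s_i\mu}&=\Bigl(T_i+\frac{1-t}{1-z_i(\mu)}\Bigr)E_\mu\qquad\text{if }\mu_i>\mu_{i+1},\label{eq:KS2}
\end{align}
where $z_i(\mu)=q^{\mu_i-\mu_{i+1}}t^{h_i(\mu)-h_{i+1}(\mu)}$. This is the recursion of Knop \cite{Kn97} and Sahi \cite{Sa96}. See \cite[\S2.1]{HHL08} for \eqref{eq:KS2}, and \cite[\S4]{GR} for the first relation in the form \eqref{eq:KS1}.

For $w\in S_n$, let $T_w$ be the product of the $T_i$ along a reduced word of $w$. Up to a power of $t$, the polynomial $T_wE_\alpha$ is a permuted basement Macdonald polynomial \cite{Fe11,Al19}. At $q=0$ one gets the non-symmetric Hall--Littlewood polynomials. At $q=t=0$ one gets the key polynomials $\kappa_\alpha=E_\alpha(x;0,0)$, by Ion \cite{Io03}, whose parameters are the inverses of ours.

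Several combinatorial formulas for $E_\alpha$ are known. Haglund, Haiman and Loehr \cite{HHL08} used non-attacking fillings, and Ram and Yip \cite{RY11} used alcove walks; the two are compared by Guo and Ram \cite{GR}. Borodin and Wheeler \cite{BW22} used colored paths on a cylinder. At $q=0$ the paths no longer wind, and one has the planar bosonic model studied in \cite{BW22b,BN}. In these vertex models, all rows carry their paths in the same direction.

Hybrid pipe dreams, in which each row chooses its own direction, were introduced for Schubert polynomials by Knutson and Udell \cite{KU23}; see also \cite{KZJ}. Xiao, Xiong and Zhang \cite{XXZ} found a hybrid model for $\kappa_\alpha$, with one formula for each sequence $\tau\in\{W,E\}^n$ of row types. They asked whether it extends to $E_\alpha$. The closest later work we know is by Gustafsson and Westerlund \cite{GW}, who mix the two directions in models for Iwahori and metaplectic Whittaker functions and for Demazure atoms. Macdonald polynomials are not among the functions computed there.

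In this paper we answer the question of \cite{XXZ}. For every $\tau$, $\alpha$ and $w$, we write $T_wE_\alpha$ as a weighted sum over hybrid pipe dreams (Theorem \ref{thm:main}). The rows are those of \cite{XXZ}, except that the crossings forbidden there now have weight $t$. The parameter $q$ is carried by additional layers, which may be placed between the rows in any way. When all layers are on top, they freeze at $q=0$. This leaves a hybrid model for non-symmetric Hall--Littlewood polynomials on the original grid (Corollary \ref{coro:HL}), and its case $t=0$, $w=\id$ is the main theorem of \cite{XXZ}. When all layers are at the bottom, we recover the alcove walk formula. The theorem also gives a positive two-sided branching rule (Corollary \ref{coro:branch}).

One might hope for more, namely a hybrid version of the Borodin--Wheeler cylinder with no extra layers. We prove that there is none, whatever weights are allowed (Proposition \ref{prop:nogo}).

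The proof of Theorem \ref{thm:main} never exchanges two rows. We show instead that every row commutes with every layer, and then move all rows to the top, where their types no longer matter. The layers are the steps of the recursion \eqref{eq:KS1}--\eqref{eq:KS2}, and Lemma \ref{lem:bottom} is the Hecke algebra computation behind \cite{RY11,GR}. Expansions of $E_\alpha$ in the $q=0$ basis are not new either; see Ion \cite{Io08}. The two commutation relations are modeled on the action of the Hecke algebra on colors in \cite{BW22b} and on the cyclic symmetry in \cite[\S4.1]{HHL08}. What is new is that they hold for rows of both types, and the hybrid formulas that result.

Some questions remain. Our proof is not bijective for general $t$, and we do not know a Macdonald analogue of the explicit row bijections in \cite{XXZ}. For $q\neq0$, our model of type $W^n$ is not the cylinder of \cite{BW22}, and it would be good to compress the layers in the way that alcove walks compress to non-attacking fillings.

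Sections \ref{subsec:tiles}--\ref{subsec:main} contain the model and the main theorem. Section \ref{subsec:branch} treats branching, and Section \ref{subsec:nogo} shows that the layers are needed. Section \ref{subsec:prep} reduces the main theorem to swapping a row with a layer, which is carried out in Section \ref{sec:swap}.

\section{Pipe dream model}

\subsection{The tiles}\label{subsec:tiles}
The colors are the elements of $[n]=\{1,\ldots,n\}$. The columns are indexed by $\ZZ$. Each column is cut into $n$ sub-columns, which carry the colors $1,\ldots,n$ from left to right. A tile consists of $n$ sub-tiles, one in each sub-column, taken from
$$\text{west: }\ \sJ\ \ \sF\ \ \sH\ \ \sI\ \ \sX\ \ \sO\qquad\text{or}\qquad\text{east: }\ \sL\ \ \sG\ \ \sH\ \ \sI\ \ \sX\ \ \sO\,.$$
As in \cite{XXZ}, a pipe touching the floor or ceiling of a sub-column must have the color of that sub-column. Pipes are oriented upwards, so they travel to the right in west tiles and to the left in east tiles.

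We allow all crossings. A crossing is \emph{bad} if its horizontal pipe has the larger color and the tile is west, or the smaller color and the tile is east. The bad crossings are those forbidden in \cite{XXZ}. The sub-tiles $\sF$ and $\sG$ are called \emph{floor elbows}.

Fix a type $\tau\in\{W,E\}^n$ with $k$ letters $W$. It prescribes the types of $n$ rows, from top to bottom. Label the west rows $1,\ldots,k$ and the east rows $n,n-1,\ldots,k+1$, both from top to bottom. The row labeled $r$ is called the \emph{$r$-row}. Exactly one pipe enters it from the side: from the left if it is west, and from the right if it is east. No pipe leaves through a side. The entering pipe arrives from below along a vertical \emph{lane} $\lane r$ outside the grid, as in Figure \ref{fig:eg}. Lanes and columns are ordered from left to right by
$$\lane1<\cdots<\lane k<\ZZ<\lane{k+1}<\cdots<\lane n.$$

Every horizontal line between rows meets one pipe of each color. Its \emph{state} is $\nu=(\nu_1,\ldots,\nu_n)$, where $\nu_c$ is the column or lane containing the pipe of color $c$. The lanes occurring in $\nu$ are those of the rows above the line, each occurring once. Let $|\nu|$ be the sum of the integer entries. The definition of $h_c(\nu)$ makes sense for states, and it counts the pipes to the left of the pipe of color $c$.

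The states $\nu$ above and $\beta$ below the $r$-row determine its tiling, if there is one. Explicitly, the conditions are as follows.
\begin{itemize}
\item If $\nu_c$ is a lane, then $\beta_c=\nu_c$.
\item One color $c$ with $\nu_c\in\ZZ$ has $\beta_c=\lane r$. The horizontal part of this pipe is a half-line.
\item The other colors have $\beta_c\in\ZZ$, with $\beta_c\le\nu_c$ in a west row and $\beta_c\ge\nu_c$ in an east row. Such a pipe has a horizontal part when $\beta_c\ne\nu_c$.
\item The horizontal parts are pairwise disjoint.
\end{itemize}
The weight of the row is
\begin{equation}\label{eq:rowweight}
A(\nu,\beta)=x_r^{|\nu|-|\beta|}\,(1-t)^{\#\{\text{floor elbows}\}}\,t^{\#\{\text{bad crossings}\}},
\end{equation}
and we put $A(\nu,\beta)=0$ if there is no tiling. Disjointness of the horizontal parts has two immediate consequences.
\begin{enumerate}
\item[(R1)] Every integer entry of $\beta$ lies between the smallest and the largest integer entry of $\nu$.
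\item[(R2)] Two pipes cross in the row, and then only once, exactly when their left-to-right order differs in $\nu$ and $\beta$. The crossing is bad exactly when the larger color is on the left in $\beta$.
\end{enumerate}
Suppose that the integer entries of $\nu$ lie in $[0,N]$. By (R1) we may keep only the columns $0,\ldots,N$. Then $|\nu|-|\beta|$ counts the tiles whose right wall is touched by a pipe in a west row, and those whose right wall is not touched in an east row. This is the exponent used in \cite{XXZ}.

\subsection{The layers}
A \emph{path} to $\alpha$ is a sequence of compositions from $(0,\ldots,0)$ to $\alpha$ in which every step is either $\mu\to\Phi\mu$, or $\mu\to s_i\mu$ with $\mu_i>\mu_{i+1}$. Paths always exist. Going backwards from $\alpha$, one moves the first nonzero part to the front, applies $\Phi^{-1}$, and repeats.

Each step gives a horizontal layer, with a state $\nu$ above it and a state $\beta$ below it. We extend $s_i$ and $\Phi$ to states by the rule $\lane r+1=\lane r$.

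A step $\mu\to\Phi\mu$ gives a \emph{shift layer}. It has one filling, with $\beta=\Phi\nu$. Thus every pipe in the grid moves one sub-column to the right on the way down, and all colors advance cyclically. Its weight is
$$t^{h_n(\nu)-h_n(\mu)}\,\xi(\nu),\qquad\text{where }\ \xi(\nu)=\begin{cases}x_r&\text{if }\nu_n=\lane r,\\1&\text{if }\nu_n\in\ZZ.\end{cases}$$

A step $\mu\to s_i\mu$ gives an \emph{exchange layer}, with parameter $z=z_i(\mu)$. It has two fillings. In the \emph{crossed} filling, the sub-columns $i$ and $i+1$ of every column are interchanged, and so are the colors $i$ and $i+1$. In the \emph{straight} filling nothing moves. The weights are
$$\renewcommand{\arraystretch}{2}
\begin{array}{c|cc}
&\text{crossed }(\beta=s_i\nu)&\text{straight }(\beta=\nu)\\\hline
\nu_i\ge\nu_{i+1}&1&\dfrac{(1-t)z}{1-z}\\
\nu_i<\nu_{i+1}&t&\dfrac{1-t}{1-z}
\end{array}$$
The two fillings count as different even when $\nu_i=\nu_{i+1}$. Note that the exponents of $q$ and $t$ in $z$ are both positive.

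\subsection{Main theorem}\label{subsec:main}
A \emph{scheme} $\mathcal S$ for $\alpha$ consists of a type $\tau$, a path to $\alpha$, and a shuffle of the $n$ rows with the layers of the path. We stack them from top to bottom, so the rows keep their order and so do the layers, with the first step of the path highest. The scheme is \emph{standard} if all layers lie above all rows.

For $w\in S_n$, let $\HPD_{\mathcal S}(\alpha,w)$ be the set of fillings of this stack with top state $(0,\ldots,0)$ and bottom state $(\lane{w(1)},\ldots,\lane{w(n)})$. By (R1) this set is finite, and only the columns $0,\ldots,|\alpha|$ matter. The weight $\wt(\pi)$ of a filling is the product of the weights of its rows and layers. It is a monomial in $x$ times a coefficient that is positive for $0<q,t<1$.

\begin{Th}\label{thm:main}
For every $\alpha\in\ZZ_{\ge0}^n$, every $w\in S_n$ and every scheme $\mathcal S$ for $\alpha$, of any type $\tau\in\{W,E\}^n$,
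$$T_wE_\alpha(x;q,t)=\sum_{\pi\in\HPD_{\mathcal S}(\alpha,w)}\wt(\pi).$$
\end{Th}

At $q=0$ the layers can be removed. Let $\HPD_\tau(\alpha,w)$ be the set of tilings of the $n$ rows alone, with top state $\alpha$ and with the color $w^{-1}(r)$ entering the $r$-row.

\begin{Coro}\label{coro:HL}
For all $\alpha$, $w$ and $\tau$,
$$T_wE_\alpha(x;0,t)=\sum_{\pi\in\HPD_\tau(\alpha,w)}\wt(\pi).$$
\end{Coro}

\begin{proof}
Take a standard scheme. If all exchange layers are crossed, then the states follow the path, every layer has weight $1$, and the rows start from the state $\alpha$. Otherwise the first straight layer has $\nu_i>\nu_{i+1}$, so its weight vanishes at $q=0$.
\end{proof}

Setting also $t=0$ and $w=\id$ removes the tilings with a bad crossing and gives each remaining tiling the weight it has in \cite{XXZ}. So we recover \cite[Theorem 2.2]{XXZ}, with an independent proof.

\begin{Eg}\label{eg:rows}
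Let $\alpha=(0,1,2)$, $\tau=WEW$, $w=\id$ and $q=0$. There are nine tilings. We group them by the state $(\lane1,\beta_2,\beta_3)$ below the top row.
$$\begin{array}{c|c|l}
(\beta_2,\beta_3)&\text{top row}&\text{sum over the other two rows}\\\hline
(1,2)&1&x_2x_3^2+(1-t)x_2^2x_3\\
(1,1)&(1-t)x_1&x_2x_3\\
(1,0)&t(1-t)x_1^2&x_2\\
(0,2)&(1-t)x_1&x_3^2+(1-t)x_2x_3+(1-t)x_2^2\\
(0,1)&(1-t)^2x_1^2&x_3+(1-t)x_2
\end{array}$$
The total is $E_{(0,1,2)}(x;0,t)$. Figure \ref{fig:eg} shows the only tiling with a bad crossing.
\end{Eg}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.8cm]
\foreach \x in {1.5,2.5,4.5,5.5,7.5,8.5} \draw[gray!35] (\x,0)--(\x,3);
\foreach \x in {0.5,3.5,6.5,9.5} \draw (\x,0)--(\x,3);
\foreach \y in {0,1,2,3} \draw (0.5,\y)--(9.5,\y);
\draw[very thick,red] (-1.4,0)--(-1.4,2.5)--(1,2.5)--(1,3) node[above]{$1$};
\draw[very thick,blue] (-0.2,0)--(-0.2,0.5)--(5,0.5)--(5,3) node[above]{$2$};
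\draw[very thick,green!55!black] (10.3,0)--(10.3,1.5)--(3,1.5)--(3,2.5)--(9,2.5)--(9,3) node[above]{$3$};
\node[below] at (-1.4,0) {$\lane1$};
\node[below] at (-0.2,0) {$\lane2$};
\node[below] at (10.3,0) {$\lane3$};
\node[right] at (11,2.5) {$W$,\quad $t(1-t)x_1^2$};
\node[right] at (11,1.5) {$E$,\quad $1$};
\node[right] at (11,0.5) {$W$,\quad $x_2$};
\end{tikzpicture}
\caption{A tiling of the columns $0,1,2$, with the weight of each row.}
\label{fig:eg}
\end{figure}

\begin{Eg}
Let $\alpha=(1,2,0)$ and $w=\id$. Take a standard scheme with the path
$$000\to100\to010\to101\to210\to120.$$
The two exchange layers have $z=qt^2$ and $z=qt$. The layers can be filled in four ways.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
\text{exchange layers}&\text{state below the layers}&\text{weight}\\\hline
\text{crossed, crossed}&120&1\\
\text{crossed, straight}&210&\frac{(1-t)qt}{1-qt}\\
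\text{straight, crossed}&111&\frac{(1-t)q}{1-qt^2}\\
\text{straight, straight}&111&\frac{(1-t)q}{1-qt^2}\cdot\frac{(1-t)qt}{1-qt}
\end{array}$$
For any $\tau$, the rows below $120$, $210$ and $111$ contribute $x_1x_2^2+(1-t)x_1^2x_2$, $x_1^2x_2$ and $x_1x_2x_3$, respectively. Hence
$$E_{(1,2,0)}=x_1x_2^2+\frac{1-t}{1-qt}\,x_1^2x_2+\frac{q(1-t)}{1-qt}\,x_1x_2x_3.$$
\end{Eg}

\begin{Rmk}
A shift layer may carry a negative power of $t$. For $w=\id$, however, the total power of $t$ in each $\wt(\pi)$ is nonnegative. Indeed, fix $0<q<1$, put $x_1=\cdots=x_n=1$ and let $t\to0^+$. The left side of Theorem \ref{thm:main} stays bounded by \cite[Theorem 3.5.1]{HHL08}, and all terms on the right are positive. So one may also set $t=0$ term by term. This gives a hybrid model for $E_\alpha(x;q,0)$ in which every weight is a monomial in $q$ and $x$.
\end{Rmk}

\subsection{Branching rule}\label{subsec:branch}
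Let $0\le a<a+m\le n$. Consider the upper part of a standard scheme, consisting of all layers and the first $n-m$ rows. Assume that exactly $a$ of these rows are west. For $\beta\in\ZZ_{\ge0}^m$, let $c_{\alpha\beta}$ be the total weight of the fillings of this part with top state $(0,\ldots,0)$ and bottom state
$$(\lane1,\ldots,\lane a,\beta_1,\ldots,\beta_m,\lane{a+m+1},\ldots,\lane n).$$
It is a polynomial in $x_1,\ldots,x_a,x_{a+m+1},\ldots,x_n$, with nonnegative coefficients for $0<q,t<1$.

\begin{Coro}\label{coro:branch}
We have
$$E_\alpha(x_1,\ldots,x_n;q,t)=\sum_{\beta}c_{\alpha\beta}\,E_\beta(x_{a+1},\ldots,x_{a+m};0,t).$$
In particular, $c_{\alpha\beta}$ depends neither on the path nor on the order of the west and east rows.
\end{Coro}

\begin{proof}
Apply Theorem \ref{thm:main} with $w=\id$ and cut below the first $n-m$ rows. Rows do not change colors, so the state on the cut has the displayed form. By Corollary \ref{coro:HL} for the colors $a+1,\ldots,a+m$, the last $m$ rows sum to $E_\beta(x_{a+1},\ldots,x_{a+m};0,t)$. These polynomials are linearly independent, which gives the last statement.
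\end{proof}

At $q=0$ this is a branching rule within the non-symmetric Hall--Littlewood polynomials, and at $q=t=0$ it is \cite[Corollary 2.4]{XXZ}.

Positivity is lost if the polynomials on the right are replaced by $E_\beta(\,\cdot\,;q,t)$. For $n\ge3$, the recursion gives
$$E_{(0,1,0,\ldots,0)}(x_1,\ldots,x_n;q,t)=x_2+\frac{1-t}{1-qt^{n-1}}\,x_1.$$
Expand this in the Macdonald polynomials of $x_1,\ldots,x_{n-1}$. The coefficient of $E_{(1,0,\ldots,0)}=x_1$ is $\frac{1-t}{1-qt^{n-1}}-\frac{1-t}{1-qt^{n-2}}$, which is negative for $0<q,t<1$.

\subsection{The layers are needed}\label{subsec:nogo}
Consider the grid of \cite{XXZ}, with $n$ rows of type $\tau$ and columns $0,\ldots,N$. Its top and bottom may be glued to form a cylinder, as in \cite{BW22}. By a \emph{configuration} for $\alpha$ we mean any family of oriented pipes with the following properties.
\begin{itemize}
\item For each $c\in[n]$, one pipe enters through the side wall of the $c$-row and ends in column $\alpha_c$. All other pipes are closed loops, and there is no other contact with the left or right boundary.
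\item Each vertical wall of a tile is crossed at most once, to the right in west rows and to the left in east rows.
\end{itemize}
There is no restriction inside the columns, so pipes may wind or go down. The \emph{monomial} of a configuration is $\prod_r x_r^{m_r}$. Here $m_r$ counts the tiles of the $r$-row whose right wall is crossed if the row is west, and not crossed if it is east. The models of \cite{XXZ} consist of such configurations, and so does the cylinder of \cite{BW22}, up to the labeling of its rows.

\begin{Prop}\label{prop:nogo}
Suppose that $\tau$ has $k$ west rows with $0<k<n$, and let $\alpha=(2^k,0^{n-k})$. Then $E_\alpha$ is not a $\mathbb Q(q,t)$-linear combination of the monomials of configurations for $\alpha$.
\end{Prop}

\begin{proof}
Look at the vertical line along the right side of column $j$. For every $j$, the pipes $k+1,\ldots,n$ must cross it to the left, so they occupy all east rows. If $j\le1$, the pipes $1,\ldots,k$ must cross it to the right, so they occupy all west rows. If $j\ge2$, the net number of crossings to the left is $n-k$, so no west row is occupied. Hence every configuration has the monomial $x^\alpha$.

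If $E_\alpha$ were a multiple of $x^\alpha$, it would equal $x^\alpha$ and would not depend on $q$. Apply Theorem \ref{thm:main} to a standard scheme. By the proof of Corollary \ref{coro:HL}, the difference $E_\alpha(x;q,t)-E_\alpha(x;0,t)$ is the total weight of the fillings with at least one straight layer.

Such fillings exist. The path has an exchange step, because the parts of $\Phi^j(0,\ldots,0)$ differ by at most $1$. Moreover, any filling of the layers, ending in a state $\nu$, can be completed by rows, because $E_\nu(x;0,t)\neq0$. All weights have positive coefficients for $0<q,t<1$, so the difference is nonzero.
\end{proof}

\subsection{Preparation for the proof}\label{subsec:prep}
Let $V_j$ be the space of functions, with values in $\mathbb Q(q,t)[x_1^{\pm1},\ldots,x_n^{\pm1}]$, on the states whose lanes are those of the top $j$ rows. Negative entries are allowed in these states. The $j$-th row from the top defines an operator
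$$A_j\colon V_j\to V_{j-1},\qquad (A_jG)(\nu)=\sum_\beta A(\nu,\beta)\,G(\beta),$$
where the sum is finite by (R1). On every $V_j$ we define
$$(\rho G)(\nu)=t^{h_n(\nu)}\xi(\nu)\,G(\Phi\nu),\qquad
(\theta_iG)(\nu)=\begin{cases}G(s_i\nu)&\text{if }\nu_i\ge\nu_{i+1},\\ (1-t)G(\nu)+t\,G(s_i\nu)&\text{if }\nu_i<\nu_{i+1}.\end{cases}$$
Summing over the fillings of a layer gives the operator
\begin{equation}\label{eq:layerop}
t^{-h_n(\mu)}\rho\quad\text{for a shift layer},\qquad \theta_i+\frac{(1-t)z}{1-z}\quad\text{for an exchange layer}.
\end{equation}

We identify the state $(\lane{u(1)},\ldots,\lane{u(n)})$ with the permutation $u$, and let $\delta_w\in V_n$ be the indicator function of $w$. Multiply the operators of a scheme, with the top one leftmost, apply the product to $\delta_w$, and evaluate at $(0,\ldots,0)$. The result is the right side of Theorem \ref{thm:main}.

On polynomials, put $\Theta_i=T_i+1-t$ and $\Pi=x_1T_1\cdots T_{n-1}$. The operators in \eqref{eq:KS1} and \eqref{eq:KS2} are obtained from \eqref{eq:layerop} by replacing $\rho$ with $\Pi$ and $\theta_i$ with $\Theta_i$. We use the braid relations and the standard identities
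$$T_i\Theta_i=\Theta_iT_i=t,\qquad T_ix_i=x_{i+1}\Theta_i,\qquad T_ix_j=x_jT_i\quad(j\ne i,i+1).$$
For $G\in V_n$ and a polynomial $f$, define
$$(G,f)=\sum_{u\in S_n}G(u)\cdot T_uf.$$

\begin{Lemma}\label{lem:bottom}
We have
$$(A_1\cdots A_nG)(0,\ldots,0)=(G,1),\qquad (\theta_iG,f)=(G,\Theta_if),\qquad (\rho G,f)=(G,\Pi f).$$
\end{Lemma}

\begin{proof}
If the top state is zero, then by (R1) all integer entries stay zero. In each row only the entering pipe moves, and it may have any color still in the grid. So there is one tiling for each bottom state $u$. It has no floor elbows and no factor $x_r$, and any two pipes cross at most once. By (R2) it has $\ell(u)$ bad crossings. Since $T_u1=t^{\ell(u)}$, the first identity follows.

For the second, pair each $u$ satisfying $u(i)<u(i+1)$ with $v=us_i$. Then
$$T_u\Theta_i=T_v+(1-t)T_u,\qquad T_v\Theta_i=tT_u.$$
So on both sides this pair contributes
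$$\bigl((1-t)G(u)+tG(v)\bigr)T_uf+G(u)T_vf.$$

For the third, let $v=\Phi u$ and $r=u(n)=v(1)$. As permutations, $u=vs_1\cdots s_{n-1}$. Since $h_n(u)=r-1$ and $\xi(u)=x_r$, it suffices to show that $T_v\Pi=t^{r-1}x_rT_u$.

Write $v=s_{r-1}\cdots s_1y$ with $y(1)=1$; the lengths add. Let $y'$ be obtained from $y$ by replacing each $s_j$ with $s_{j-1}$. Then $y'(n)=n$ and $u=s_r\cdots s_{n-1}y'$, and again the lengths add. The operator $T_y$ commutes with $x_1$, and the braid relations give $T_yT_1\cdots T_{n-1}=T_1\cdots T_{n-1}T_{y'}$. Therefore
\begin{align*}
T_v\Pi&=T_{r-1}\cdots T_1\,x_1\,T_1\cdots T_{n-1}T_{y'}\\
&=x_r\,\Theta_{r-1}\cdots\Theta_1\,T_1\cdots T_{n-1}T_{y'}
=t^{r-1}x_r\,T_r\cdots T_{n-1}T_{y'}=t^{r-1}x_rT_u.\qedhere
\end{align*}
\end{proof}

Let $L_1,\ldots,L_p$ be the layer operators of a path $\mu^0,\ldots,\mu^p=\alpha$. Suppose that all rows lie above all layers. By Lemma \ref{lem:bottom}, \eqref{eq:KS1} and \eqref{eq:KS2}, the weighted sum is
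$$(L_1\cdots L_p\delta_w,1)=(L_2\cdots L_p\delta_w,E_{\mu^1})=\cdots=(\delta_w,E_\alpha)=T_wE_\alpha.$$
This proves Theorem \ref{thm:main} for such schemes. Here a filling is determined by its set of straight layers, and the sum is the alcove walk formula of \cite{RY11,GR}.

Every scheme can be brought to this form by swapping rows with adjacent layers. By \eqref{eq:layerop}, it remains to prove the following.

\begin{Prop}\label{prop:swap}
The operator $A$ of any row, west or east, satisfies
$$\rho A=A\rho,\qquad\theta_iA=A\theta_i\quad(1\le i<n).$$
\end{Prop}

\section{Swapping a row and a layer}\label{sec:swap}

Throughout this section, $A$ is the operator of the $r$-row.

\subsection{Shift layers}
Translate a tiling of the row by one sub-column to the right, and replace each color $c$ with $c+1$ modulo $n$. This turns a tiling with states $(\nu,\beta)$ into one with states $(\Phi\nu,\Phi\beta)$, and it can be reversed. The number of floor elbows does not change.

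The exponent $|\nu|-|\beta|$ increases by $1$ if the entering pipe had color $n$, and is unchanged otherwise. So the power of $x_r$ is multiplied by $\xi(\beta)/\xi(\nu)$.

Only crossings with the pipe of color $n$ can change their status, because this pipe becomes the one with the smallest color. Going upwards, suppose that it passes $e$ pipes from left to right and $e'$ pipes from right to left. We count here the crossings in which it is vertical as well. By (R2), it takes part in $e$ bad crossings before the translation and in $e'$ after it. Since $e-e'=h_n(\nu)-h_n(\beta)$, we obtain
$$t^{h_n(\nu)}\xi(\nu)\,A(\Phi\nu,\Phi\beta)=A(\nu,\beta)\,t^{h_n(\beta)}\xi(\beta).$$
Multiplying by $G(\Phi\beta)$ and summing over $\beta$ gives $\rho AG=A\rho G$.

\subsection{Exchange layers}
Reflect the picture in a vertical line and replace each color $c$ with $n+1-c$. This turns an east row into a west row and preserves floor elbows and bad crossings. It inverts the variable of the row and turns $\theta_i$ into $\theta_{n-i}$. So we may assume that the row is west.

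The operator $\theta_i$ only mixes a state $\nu$ with $s_i\nu$. If $\nu_i=\nu_{i+1}$, it acts on this single state as the matrix $(1)$. Otherwise, list first the state in which the color $i$ is to the left of the color $i+1$. Then $\theta_i$ acts as
$$M=\begin{pmatrix}1-t&t\\1&0\end{pmatrix}.$$
Fix states $\nu$ and $\beta$. Let $B$ be the block of the matrix $A$ with rows $\{\nu,s_i\nu\}$ and columns $\{\beta,s_i\beta\}$. We must show that $B$ intertwines the two matrices of $\theta_i$, and we may assume $B\ne0$.

Let $a\le a'$ be the entries $\nu_i,\nu_{i+1}$ in increasing order, and let $b\le b'$ be the entries $\beta_i,\beta_{i+1}$ in increasing order. Pipes move weakly to the right, so $b\le a$ and $b'\le a'$. If $b'<a$, both pipes would cross the left wall of column $a$, which is impossible. Hence
$$b\le a\le b'\le a'.$$

Consider a pipe of a third color. Its horizontal part passes either both or neither of the sub-columns $i,i+1$ of any column, and its color compares in the same way with $i$ and with $i+1$. Now merge these two sub-columns in every column. The horizontal parts of the pipes $i$ and $i+1$ then cover the segments from $b$ to $a$ and from $b'$ to $a'$, whichever way they are colored. So all conditions and weights involving a third color are the same throughout $B$, and so is the power of $x_r$. Up to a common factor, $B$ is therefore determined by the two pipes alone.

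Suppose first that $a<b'$. This includes the case where one of the two pipes stays in a lane, since such a lane lies on one side of both ends of the other pipe. One pipe goes from $b$ to $a$ and the other from $b'$ to $a'$. They do not meet, and their weights do not depend on which of them has color $i$. So $B$ is a multiple of the $2\times2$ identity matrix, which commutes with $M$.

Now suppose that $a=b'$, and call this column $m$. There are four cases.

\smallskip
\noindent\emph{Case $b<m<a'$.} One pipe starts at $b$, and one ends at $a'$. We absorb the floor elbow at $b$, if there is one, into the common factor. The four entries of $B$ are as follows.
\begin{itemize}
\item Pipe $i$ goes from $b$ to $m$, and pipe $i+1$ goes from $m$ to $a'$. There is one more floor elbow, so the $(1,1)$ entry is $1-t$.
\item Pipe $i+1$ goes from $b$ to $a'$ across the vertical pipe $i$. The crossing is bad, so the $(1,2)$ entry is $t$.
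\item Pipe $i$ goes from $b$ to $a'$ across the vertical pipe $i+1$. The crossing is not bad, so the $(2,1)$ entry is $1$.
\item Pipe $i+1$ goes from $b$ to $m$, and pipe $i$ goes from $m$ to $a'$. Their horizontal parts overlap inside column $m$, so the $(2,2)$ entry is $0$.
\end{itemize}
Thus $B$ is a multiple of $M$, and it commutes with $M$.

\smallskip
\noindent\emph{Case $b=m<a'$.} Both pipes start in column $m$, and one of them moves to $a'$. If pipe $i+1$ moves, the two do not cross. If pipe $i$ moves, it crosses pipe $i+1$, and the crossing is not bad. Each tiling has one floor elbow among the two pipes. So $B$ is a multiple of $\binom11$, and $M\binom11=\binom11$.

\smallskip
\noindent\emph{Case $b<m=a'$.} Both pipes end in column $m$, and one of them comes from $b$. If it is pipe $i$, the two do not cross. If it is pipe $i+1$, it makes a bad crossing with pipe $i$. So $B$ is a multiple of $(1\ \ t)$, and $(1\ \ t)M=(1\ \ t)$.

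\smallskip
\noindent\emph{Case $b=m=a'$.} Both matrices of $\theta_i$ are $(1)$, and there is nothing to check.

\smallskip
Hence $\theta_iA=A\theta_i$. This completes the proof of Proposition \ref{prop:swap}, and with it the proof of Theorem \ref{thm:main}.

\end{document}
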